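\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{maintheorem}[equation]{Main Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\XX}{\mathscr{X}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Degree bounds for stacky canonical rings]{A short proof of the degree bounds for the canonical ring of a stacky curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voight and Zureick-Brown bounded the degrees of the generators and relations of the canonical ring of a tame log stacky curve in terms of the largest order of a stabilizer. We give a short proof of their theorem, in full, from Riemann--Roch and one elementary proposition about graded rings. The same argument applies in every genus and every characteristic.
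\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation: from curves to orbifolds}

By the theorems of Max Noether and Petri, together with a direct calculation in the hyperelliptic case, the canonical ring of a curve of genus at least $2$ needs no generators above degree $3$ and no relations above degree $6$. Rings of modular forms lead to the same question for curves with cusps and orbifold points, since a form of weight $2d$ on a Fuchsian group is a logarithmic $d$-fold differential on the quotient orbifold. Here no absolute bound is possible: such a differential vanishes at an orbifold point of order $e$ unless $e \mid d$, so some generator has degree divisible by $e$. Voight and Zureick-Brown \cite{VZB} proved that a bound linear in the largest order does hold. Their proof occupies most of a memoir, and our purpose is to give one that takes a few pages.

\subsection{Main result}

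We use the terminology of \cite{VZB}. Let $\XX$ be a \emph{stacky curve} over a field $k$, that is, a one-dimensional Deligne--Mumford stack that is smooth, proper, geometrically connected, and generically a scheme. It is \emph{tame} if the orders of its stabilizers are invertible in $k$. Choosing a reduced effective divisor $\Delta$ that avoids the stacky points makes it a \emph{log stacky curve}. The \emph{signature} $(g;e_1,\dots,e_r;\delta)$ lists the genus of the coarse space, the orders $2\le e_1\le\dots\le e_r$ of the geometric stacky points, and $\delta=\deg\Delta$. The pair $(\XX,\Delta)$ is \emph{hyperbolic} if
\begin{equation}\label{eq:hyp}
2g-2+\delta+\sum_{i=1}^r\Bigl(1-\frac1{e_i}\Bigr)>0,
\end{equation}
and its \emph{canonical ring} is
\[ R(\XX,\Delta)=\bigoplus_{d\ge0}H^0\bigl(\XX,\Omega(\Delta)^{\otimes d}\bigr). \]

\begin{maintheorem}[{\cite[Main Theorem 1.4.1]{VZB}}]\label{thm:main}
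Suppose that $k$ is perfect and that $(\XX,\Delta)$ is tame and hyperbolic, of signature $(g;e_1,\dots,e_r;\delta)$. Put $e=\max(1,e_1,\dots,e_r)$. Then the $k$-algebra $R(\XX,\Delta)$ has a presentation with generators of degree at most $3e$ and relations of degree at most $6e$.

When $g+\delta\ge2$, these bounds may be replaced by $\max(3,e)$ and $2\max(3,e)$.
\end{maintheorem}

\subsection{Extensions and discussion}

We prove both clauses at once. To each signature we attach an integer $m\le\min(e,7)$, roughly the first positive degree in which the ring is nonzero, with $m=1$ when $g+\delta\ge2$. We then obtain the bounds
\begin{equation}\label{eq:bound}
\max(e,3m)\ \text{ for generators},\qquad 2\max(e,3m)\ \text{ for relations}.
\end{equation}
The six values of $m$ that occur are listed in Lemma~\ref{lem:m}, and for each of them there is a signature attaining both bounds (see the Appendix).

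The memoir \cite{VZB} contains much besides its main theorem, including Gr\"obner bases, generic initial ideals, and finer bounds for individual signatures. We do not recover those results.

\subsection{Previous work on presentations of section rings}

The proof in \cite{VZB} starts from Petri's analysis of canonical curves and extends it to log curves through a generalization of Noether's theorem. It continues with three inductive theorems, which add a stacky point or raise its order, and with explicit presentations for several dozen base cases in genus $0$ and $1$. Landesman--Ruhm--Zhang \cite{LRZ} follow the same strategy for spin canonical rings. Over the complex numbers, Wagreich \cite{Wag80,Wag81} had earlier studied algebras of automorphic forms through surface singularities. Section rings of more general $\Q$-divisors are treated by O'Dorney \cite{ODorney} in genus $0$ and by Cerchia--Franklin--O'Dorney \cite{CFO} in genus $1$.

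Closer in method is the recent work of Banks--Cobb--Sayrafi \cite{BCS} and Wei \cite{Wei} on line bundles on ordinary curves. They bound generators and syzygies by reducing modulo two sections with no common zero. In a stacky canonical ring, each $e_i$ must divide the degree of one member of such a pair, so the two degrees cannot be bounded linearly in $e$. We therefore reduce modulo only one section, and then remove its zeros gradually, using all the other sections in order of degree.

Several ingredients are borrowed. The description of graded rings by $\Q$-divisors goes back to Dolgachev, Pinkham, and Demazure (see \cite{Demazure}) and is used throughout \cite{VZB}. Restricting to the zeros of one section is the classical hyperplane section principle; see Green \cite{Green} and Reid \cite{Reid}. Dividing out by generators one at a time in order to control relations is in the spirit of the Koszul filtrations of Conca--Trung--Valla \cite{CTV}. What we add is the criterion in Proposition~\ref{prop:criterion} and its uniform verification in Theorem~\ref{thm:uniform}.

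\subsection{Organization and description of proof}

In section~\ref{sec:divisors}, we pass to the coarse curve and attach to each effective divisor $Z$ a graded ring $A(Z)$ of forms along $Z$. This ring has elements of negative degree, so forms without a common zero generate its unit ideal. In section~\ref{sec:criterion}, which is pure algebra, we use the resulting partition of unity to decompose relations of large degree. The hypothesis needed is that enough forms along $Z$ lift to global forms, and in section~\ref{sec:main} we deduce this from Riemann--Roch.

Apart from Riemann--Roch, we quote only the existence and local structure of coarse spaces. No result of \cite{VZB} is used in the proof.

\section{Forms and divisors on a stacky curve}\label{sec:divisors}

In this section, we describe the canonical ring on the coarse space and study the restriction of forms to a divisor. Let $(\XX,\Delta)$ be as in Main Theorem~\ref{thm:main} and write $R=R(\XX,\Delta)$. All rings are commutative, and a subscript $+$ denotes the part of positive degree.

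\subsection{Setup}

A \emph{presentation} of $R$ is a graded isomorphism $S/I\simeq R$, where $S$ is a polynomial ring in finitely many variables of positive degree. Degree bounds valid for one presentation are valid for any minimal presentation $S'/I'$. Indeed, a graded lift $S\to S'$ of the map $S\to R$ is surjective, because $S'_+/(S'_+)^2=R_+/R_+^2$, and it therefore carries $I$ onto $I'$. So Main Theorem~\ref{thm:main} says that $R_+/R_+^2$ and $I'/S'_+I'$ vanish above certain degrees. These spaces, like $R$ itself, commute with extension of the field. Since $k$ is perfect, the base change of $(\XX,\Delta)$ to an algebraic closure is a log stacky curve of the same signature. We assume from now on that $k$ is algebraically closed.

A separated Deligne--Mumford stack of finite type over $k$ has a coarse space, and \'etale locally near a closed point of that space it is the quotient of an affine scheme by the stabilizer of the point \cite[Theorems 11.1.2 and 11.3.1]{Olsson}. In our case the stabilizers act faithfully, and by tameness their actions on the completed local rings can be linearized. Hence the coarse space $X$ is a smooth projective curve, and $\XX\to X$ is an isomorphism away from the images $P_1,\dots,P_r$ of the stacky points. Over the completion of $X$ at $P_i$, the stack is $[\Spec k[[t]]/\mu_{e_i}]$, and $z=t^{e_i}$ is a uniformizer on $X$.

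Put $e_P=e_i$ if $P=P_i$, and $e_P=1$ for all other closed points $P\in X$. Let $\Div\XX$ be the group of $\Q$-divisors $E=\sum_P E_P P$ on $X$ with $e_PE_P\in\Z$ for all $P$. We write $\lfloor E\rfloor$ and $\{E\}=E-\lfloor E\rfloor$ for the integral and fractional parts of $E$, and $\gcd$ for the coefficientwise minimum of divisors. The sheaf $\OO(E)=\OO_X(\lfloor E\rfloor)$ has stalks
\[ \OO(E)_P=\{f\in k(X):\ord_P f+E_P\ge0\}. \]
Fix a canonical divisor $K$ on $X$ and let
\[ D=K+\Delta+\sum_{i=1}^r\Bigl(1-\frac1{e_i}\Bigr)P_i\in\Div\XX. \]
By \eqref{eq:hyp}, we have $\deg D>0$. A differential
\[ f(z)\,(\mathrm{d}z)^{d}=f(t^{e_i})\,(e_it^{e_i-1})^d\,(\mathrm{d}t)^d \]
is regular on $\XX$ above $P_i$ exactly when $\ord_{P_i}f+d(1-1/e_i)\ge0$. Therefore
\begin{equation}\label{eq:Rd}
R_d=H^0(X,\OO(dD)),
\end{equation}
with multiplication induced from $k(X)$. In particular, $R$ is a domain. For $d<0$, both sides of \eqref{eq:Rd} are zero.

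\subsection{Restriction to a divisor}

We call the elements of $R_d$ \emph{forms} of degree $d$. The \emph{divisor of zeros} of a nonzero form $f\in R_d$ is
\[ Z(f)=\divv f+dD\in\Div\XX. \]
It is effective of degree $d\deg D$, and it determines $f$ up to a scalar.

\begin{definition}
For an effective divisor $Z\in\Div\XX$, the \emph{ring of forms along $Z$} is
\[ A(Z)=\bigoplus_{d\in\Z}A(Z)_d,\qquad A(Z)_d=\bigoplus_{P\in X}\OO(dD)_P/\OO(dD-Z)_P. \]
\end{definition}

Only the finitely many points in the support of $Z$ contribute. Multiplication of functions at each of these points makes $A(Z)$ a $\Z$-graded $R$-algebra, and $A(0)$ is the zero ring.

\begin{lemma}\label{lem:restrict}
Let $Z\in\Div\XX$ be effective, let $f$ be a nonzero form, and let $d\in\Z$.
\begin{enumerate}
\item[(a)] The kernel of $R\to A(Z(f))$ is $fR$.
\item[(b)] We have $A(Z)/fA(Z)=A(\gcd(Z,Z(f)))$.
\item[(c)] We have $A(Z)_d=0$ if and only if $Z\le\{dD\}$.
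\item[(d)] If $\deg Z<(d-1)\deg D+\delta$, then $R_d\to A(Z)_d$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f$ has degree $n$, then $f\cdot\OO((d-n)D)=\OO(dD-Z(f))$. Taking global sections gives (a). The same identity gives (b), since
\[ \OO(dD-Z)+\OO(dD-Z(f))=\OO\bigl(dD-\gcd(Z,Z(f))\bigr). \]
Both conditions in (c) say that $\lfloor dD-Z\rfloor=\lfloor dD\rfloor$.

For (d), rounding down an element of $\Div\XX$ lowers its degree by at most $\sum_i(1-1/e_i)=\deg D-\delta-(2g-2)$. Thus
\[ \deg\lfloor dD-Z\rfloor\ge(d-1)\deg D+\delta-\deg Z+(2g-2)>2g-2, \]
and $H^1(X,\OO(dD-Z))=0$. Since $A(Z)_d=H^0(X,\OO(dD)/\OO(dD-Z))$, the long exact sequence in cohomology gives the result.
\end{proof}

\section{Inductive presentation of a graded ring}\label{sec:criterion}

In this section, we prove the algebraic criterion that bounds generators and relations.

\begin{proposition}\label{prop:criterion}
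Let $R=\bigoplus_{d\ge0}R_d$ be a graded domain with $R_0=k$ and $\dim_kR_d<\infty$ for all $d$. Let $x\in R$ be nonzero and homogeneous, and let $N$ be an integer with $1\le\deg x\le N$. Let $A$ be a $\Z$-graded $R$-algebra such that $R\to A$ has kernel $xR$. For $n\ge0$, let $J_n\subseteq R$ be the ideal generated by $x$ and $R_1,\dots,R_n$. Suppose that:
\begin{enumerate}
\item[(i)] $J_NA=A$; and
\item[(ii)] $R_d\to(A/J_nA)_d$ is surjective for all $n\ge0$ and $d\ge1$ with $n+d\ge N$.
\end{enumerate}
Then $R$ has a presentation with generators of degree at most $N$ and relations of degree at most $2N$.
\end{proposition}

\begin{proof}
Let $u_0=x$, and let $u_1,\dots,u_s$ be a homogeneous basis of $R_1\oplus\dots\oplus R_N$, listed in order of nondecreasing degree. Put $n_i=\deg u_i$, so $1\le n_i\le N$. Let $S=k[y_0,\dots,y_s]$ with $\deg y_i=n_i$, and let $I$ be the kernel of the map $S\to R$ given by $y_i\mapsto u_i$. For $0\le i\le s+1$, put
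\[ \fa_i=\langle y_0,\dots,y_{i-1}\rangle\subseteq S,\qquad A^{(i)}=A/\fa_iA. \]
Thus $\fa_0=0$ and $\fa_{s+1}=S_+$. We have $A^{(1)}=A$ because $xA=0$, and $A^{(s+1)}=0$ by (i). For $1\le i\le s$, the ideal $\fa_iR$ contains $J_{n_i-1}$, so (ii) gives:
\begin{equation}\label{eq:surj}
R\to A^{(i)}\text{ is surjective in degrees }>N-n_i.
\end{equation}

\emph{Generators.} We claim that for $1\le i\le s+1$,
\begin{equation}\label{eq:inj}
R/\fa_iR\to A^{(i)}\text{ is injective in degrees }>N.
\end{equation}
For $i=1$, this is the hypothesis on the kernel. Assume it for some $i\le s$, and let $f\in R_d$, with $d>N$, map to zero in $A^{(i+1)}=A^{(i)}/u_iA^{(i)}$. Then $f=u_i\alpha$ in $A^{(i)}$ for some $\alpha$ of degree $d-n_i>N-n_i$. By \eqref{eq:surj}, we can lift $\alpha$ to $h\in R_{d-n_i}$. The inductive hypothesis gives $f-u_ih\in\fa_iR$, so $f\in\fa_{i+1}R$. This proves the claim.

Taking $i=s+1$, we find that $R_d=\sum_j u_jR_{d-n_j}$ for all $d>N$. By induction on the degree, $S\to R$ is surjective. Consequently \eqref{eq:inj} can be restated as follows: for $1\le i\le s+1$,
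\begin{equation}\label{eq:ker}
\ker\bigl(S\to A^{(i)}\bigr)\text{ agrees with }I+\fa_i\text{ in degrees }>N.
\end{equation}

\emph{Relations.} Let $d>2N$. We claim that for $0\le i\le s$,
\begin{equation}\label{eq:step}
(I\cap\fa_{i+1})_d\subseteq S_+I+(I\cap\fa_i).
\end{equation}
Applying this for $i=s,s-1,\dots,0$ gives $I_d\subseteq S_+I$. So $I$ needs no generator of degree $d$, and the proposition follows.

To prove \eqref{eq:step}, let $F\in(I\cap\fa_{i+1})_d$, and write $F\equiv y_iG\pmod{\fa_i}$ with $G\in S_{d-n_i}$. If $i=0$, then $F=y_0G$, and $G\in I$ because $R$ is a domain. So suppose $i\ge1$. Since $F\in I$, we have $y_iG=0$ in $A^{(i)}$. By (i), there is a partition of unity
\[ 1=\sum_{j=0}^s u_j\alpha_j,\qquad \alpha_j\in A_{-n_j}. \]
The element $\alpha_jG\in A^{(i)}$ has degree $d-n_i-n_j>N-n_i$, so by \eqref{eq:surj} it is the image of some $G_j\in S_{d-n_i-n_j}$. Now the polynomials
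\[ G-\sum_j y_jG_j\qquad\text{and}\qquad y_iG_j\quad(0\le j\le s) \]
map to zero in $A^{(i)}$, and their degrees $d-n_i$ and $d-n_j$ exceed $N$. By \eqref{eq:ker}, they lie in $I+\fa_i$. Hence
\[ y_iG=y_i\Bigl(G-\sum_j y_jG_j\Bigr)+\sum_j y_j\,(y_iG_j)\in S_+I+\fa_i. \]
So $F=F'+F''$ with $F'\in S_+I$ and $F''\in\fa_i$. As $F''=F-F'$ also lies in $I$, this proves \eqref{eq:step}.
\end{proof}

\section{Canonical rings of log stacky curves}\label{sec:main}

In this section, we return to the canonical ring $R$ and the notation of section~\ref{sec:divisors}, and we verify the hypotheses of Proposition~\ref{prop:criterion}.

\subsection{A uniform bound}

\begin{theorem}\label{thm:uniform}
Let $m\ge1$ be an integer satisfying one of the following conditions:
\begin{enumerate}
\item[(M-i)] $m\ge2$ and $R_{m-1}\ne0$;
\item[(M-ii)] $\dim_kR_m\ge2$; or
\item[(M-iii)] $R_m\ne0$ and $\delta\ge1$.
\end{enumerate}
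Let $N=\max(e,3m)$. Then $R$ has a presentation with generators of degree at most $N$ and relations of degree at most $2N$.
\end{theorem}

\begin{proof}
Choose a nonzero form $x$, of degree $m-1$ in case (M-i) and of degree $m$ otherwise. Let $A=A(Z(x))$. By Lemma~\ref{lem:restrict}(a), the kernel of $R\to A$ is $xR$. For $n\ge0$, let $Z_n$ be the gcd of the divisors of zeros of $x$ and of the elements of bases of $R_1,\dots,R_n$. Then
\[ Z(x)=Z_0\ge Z_1\ge Z_2\ge\dots\ge0, \]
and $A/J_nA=A(Z_n)$ by Lemma~\ref{lem:restrict}(b), with $J_n$ as in Proposition~\ref{prop:criterion}. We have
\[ \deg Z_0\le m\deg D\qquad\text{and}\qquad\deg Z_m<m\deg D+\delta. \]
The strict inequality is clear in cases (M-i) and (M-iii). In case (M-ii), it holds because two linearly independent forms in $R_m$ have distinct divisors of zeros, both of degree $m\deg D$. So Lemma~\ref{lem:restrict}(d) gives:
\begin{equation}\label{eq:large}
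R_d\to A(Z_n)_d\text{ is surjective if }d>2m,\text{ or if }d>m\text{ and }n\ge m.
\end{equation}

Let $j>m$. The map $R_j\to A(Z_j)_j$ is surjective by \eqref{eq:large}, and it is zero because $R_j\subseteq J_j$. Hence $A(Z_j)_j=0$, and by Lemma~\ref{lem:restrict}(c),
\begin{equation}\label{eq:frac}
(Z_j)_P\le\{jD\}_P=\{-j/e_P\}\qquad\text{for all }j>m\text{ and }P\in X.
\end{equation}
We claim that
\begin{equation}\label{eq:small}
Z_N=0,\qquad\text{and}\qquad Z_{2m}\le\{dD\}\ \text{ for }1\le d\le m.
\end{equation}
We check this at each point $P$.
\begin{itemize}
\item If $e_P\le2m$, then $e_P$ has a multiple $j$ with $m<j\le2m$. By \eqref{eq:frac}, we have $(Z_j)_P=0$, and so $(Z_{2m})_P=(Z_N)_P=0$.
\item If $e_P>2m$, then \eqref{eq:frac} with $j=e_P\le N$ gives $(Z_N)_P=0$. With $j=2m$, it gives $(Z_{2m})_P\le1-2m/e_P\le1-d/e_P=\{dD\}_P$.
\end{itemize}

Since $Z_N=0$, hypothesis (i) of Proposition~\ref{prop:criterion} holds. For (ii), let $n\ge0$ and $d\ge1$ satisfy $n+d\ge N\ge3m$. If $d>2m$, then \eqref{eq:large} applies. If $m<d\le2m$, then $n\ge m$, and \eqref{eq:large} applies again. If $d\le m$, then $n\ge2m$, so $A(Z_n)_d=0$ by \eqref{eq:small} and Lemma~\ref{lem:restrict}(c). In each case $R_d\to A(Z_n)_d$ is surjective, and the theorem follows from Proposition~\ref{prop:criterion}.
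\end{proof}

\subsection{Forms of small degree}

It remains to find a small value of $m$.

\begin{lemma}\label{lem:m}
Every hyperbolic signature occurs in the following table. In each row, the integer $m$ satisfies the indicated condition of Theorem~\ref{thm:uniform}, and $m\le e$.
\begin{center}
\upshape
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l||c|l|c|}
\hline
Signature & $m$ & Forms of small degree & Condition\\
\hline\hline
$g\ge2$, $\delta=0$ & $1$ & $\dim R_1=g\ge2$ & (M-ii)\\
$g+\delta\ge2$, $\delta\ge1$ & $1$ & $\dim R_1=g+\delta-1\ge1$ & (M-iii)\\
\hline
$g=1$, $\delta=0$ & $2$ & $\dim R_1=1$ & (M-i)\\
$g=0$, $\delta=1$ & $2$ & $\dim R_2=r-1\ge1$ & (M-iii)\\
$g=\delta=0$, $r\ge5$ & $2$ & $\dim R_2=r-3\ge2$ & (M-ii)\\
\hline
$(0;e_1,e_2,e_3,e_4;0)$ & $3$ & $\dim R_2=1$ & (M-i)\\
$(0;e_1,e_2,e_3;0)$, $e_1\ge3$ & $4$ & $\dim R_3=1$ & (M-i)\\
$(0;2,e_2,e_3;0)$, $e_2\ge4$ & $5$ & $\dim R_4=1$ & (M-i)\\
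$(0;2,3,e_3;0)$ & $7$ & $\dim R_6=1$ & (M-i)\\
\hline
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
For $(g,\delta)=(1,0)$, $(0,1)$, and $(0,0)$, the inequality \eqref{eq:hyp} forces $r\ge1$, $r\ge2$, and $r\ge3$, respectively. It also excludes $(0;2,2,e_3;0)$. So the table is exhaustive, and $m\le e$ in the first five rows. In the last four rows, if $e<m$ then the orders $e_i$ are bounded termwise by
\[ (2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6), \]
respectively. For each of these tuples the left side of \eqref{eq:hyp} is zero, a contradiction. So $m\le e$ in these rows too.

The dimensions come from Riemann--Roch. In the first three rows, we use $R_1=H^0(X,\OO(K+\Delta))$. In the others $g=0$, so $\dim R_d=\max(0,1+\deg\lfloor dD\rfloor)$, where
\[ \deg\lfloor dD\rfloor=d(r+\delta-2)-\sum_{i=1}^r\lceil d/e_i\rceil. \]
For $d=2$, this degree is $r+2\delta-4$. In the last three rows, for $d=m-1<e_3$, it is $3-(1+1+1)$, $4-(2+1+1)$, and $6-(3+2+1)$, each of which is zero.
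\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Main Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:uniform} with $m$ as in Lemma~\ref{lem:m} to obtain the bounds \eqref{eq:bound}. Since $m\le e$, we have $\max(e,3m)\le3e$. If $g+\delta\ge2$, then $m=1$ and $\max(e,3m)=\max(3,e)$.
\end{proof}

We finish by tracing the argument through an extremal case.

\begin{example}[Signature $(0;2,3,7;0)$]
Here $\deg D=1/42$ and $m=7$. The form $x$ has degree $6$ and $Z(x)=\frac17P_3$, so $A\simeq k[v,v^{-1}]$ with $\deg v=7$. By Lemma~\ref{lem:restrict}(d), the map $R_d\to A_d$ is surjective for $d>7$, while $R_7=0$. Thus $R/xR\simeq k[v^2,v^3]$. It follows that $R$ has generators of degrees $6$, $14$, and $21=3e$, with one relation of degree $42=6e$.
\end{example}

\section*{Appendix: table of extremal signatures}

For each value of $m$, the table below gives a signature whose canonical ring is a hypersurface attaining both bounds in \eqref{eq:bound}. The degrees are taken from the Appendix of \cite{VZB} and play no role in the proof.

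\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c||c|c|}
\hline
$m$ & Signature & Degrees of generators & Degree of relation\\
\hline\hline
$1$ & $(2;-;0)$ & $1,1,3$ & $6$\\
$2$ & $(1;2;0)$ & $1,4,6$ & $12$\\
$3$ & $(0;2,2,2,3;0)$ & $2,6,9$ & $18$\\
$4$ & $(0;3,3,4;0)$ & $3,8,12$ & $24$\\
$5$ & $(0;2,4,5;0)$ & $4,10,15$ & $30$\\
$7$ & $(0;2,3,7;0)$ & $6,14,21$ & $42$\\
\hline
\end{tabular}
\end{center}

\end{document}
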